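\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{remark}[claim]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}

\begin{document}
\begin{center}
{\Large{\textbf{SHARP FLUX BOUNDS \\[.3em] IN MAGNETIC HOLES}}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent \textbf{Abstract.} We consider the planar magnetic Laplacian whose field $B$ is obtained by weakening a homogeneous field $B_0$, with the missing flux equal to $2\pi\alpha$. We prove that the sum of its first $N$ eigenvalues is at least $B_0N^2/(N+\alpha)$. No symmetry, smallness or regularity of the perturbation is needed, and the bound is asymptotically attained for every value of $\alpha/N$. It yields Berezin and Lieb-Thirring-type inequalities with optimal constants; in particular, the distances of the eigenvalues below $B_0$ from this threshold add up to at most $B_0\alpha$. In three dimensions we obtain bounds on eigenvalue moments of all orders $\sigma\ge\frac12$.

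\section{Introduction}\label{s:intro}

Let $\omega\subseteq\R^2$ be an open set and let $H_\omega(A)=(i\nabla+A)^2$ be the magnetic Dirichlet Laplacian, associated with the closure of the form $\|(i\nabla+A)u\|^2$, $u\in C_0^\infty(\omega)$. We write $B=\operatorname{rot}A$ for the field and $\lambda_1\le\lambda_2\le\dots$ for the min-max values of the operator; those lying below the essential spectrum are its eigenvalues. If $A=0$ and $\omega$ has finite area, the inequalities of Berezin \cite{Be72} and of Li and Yau \cite{LY83} read
\begin{equation}\label{BLY}
\tr\big(\Lambda-H_\omega(0)\big)_+\le\frac{\Lambda^2|\omega|}{8\pi}\,,\qquad
\sum_{j\le N}\lambda_j\ge\frac{2\pi N^2}{|\omega|}\,.
\end{equation}
Erd\H{o}s, Loss and Vougalter \cite{ELV00} extended them to homogeneous fields. For such fields the optimal constants for lower moments were found in \cite{FLW09}, and remainder terms in \cite{KW15, FLP25}. These results use the explicit Landau levels. For arbitrary fields, Laptev and Weidl \cite{LW00} proved the semiclassical bound for moments of order at least $\frac32$. Their bound does not depend on the field, and it gives no information when the particle is confined by the field alone.

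Confinement of the latter kind occurs in a magnetic `hole', $B=B_0-g$ with $g\ge0$. The perturbation creates eigenvalues below the lowest Landau level $B_0$; their asymptotics were studied in \cite{RT08}. Barseghyan, Exner, Kova\v{r}\'{\i}k and Weidl \cite{BEKW16} estimated the moments of these eigenvalues, in two and three dimensions, when $g$ is radial, $g\le B_0$, and the flux
$$
\alpha=\frac1{2\pi}\int(B_0-B)\dd x
$$
is at most one. Radial fields on a disc were further studied in \cite{BT16}. Without symmetry, one can regard $H-B_0$ as a component of the Pauli operator with the potential $-g$. For bounded fields the Lieb-Thirring inequality of Erd\H{o}s and Solovej \cite{ES97} then gives
\begin{equation}\label{ES}
\tr\big(H_{\R^2}(A)-B_0\big)_-\le C\int\big(\|B\|_\infty\,g+g^2\big)\dd x
\end{equation}
with a non-sharp constant; see \cite{FK24} for an account of such estimates.

The aim of this paper is to find the optimal bounds in terms of the flux alone. We show that for every field $B\le B_0$, in the plane or in any simply connected domain,
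\begin{equation}\label{main}
\sum_{j\le N}\lambda_j\ge\frac{B_0N^2}{N+\alpha}\,,\qquad\text{and hence}\qquad
\sum_j(B_0-\lambda_j)_+\le B_0\,\alpha\,.
\end{equation}
The field may change sign and be unbounded from below, and $g$ may be a measure. The one restriction that we have not been able to remove is $B\le B_0$, see Remark~\ref{r:open}.

The paper is organized as follows. In Sec.~\ref{s:trace} we prove a trace identity which expresses $\alpha$ through the two components of the Pauli operator. The idea of deriving planar eigenvalue bounds from an identity of this type is due to Speciel \cite{Sp26}, who applied the Berger-Shaw formula \cite{BS73} to the non-magnetic Dirichlet Laplacian. Our Lemma~\ref{l:local} can be seen as a local magnetic counterpart of that formula. In Sec.~\ref{s:BLY} we prove (\ref{main}), derive the corresponding moment estimates, and compare them with the earlier ones. Sec.~\ref{s:examples} contains two examples showing that the constants are optimal. In Sec.~\ref{s:3D} we pass to three dimensions by the reduction method of \cite{LW00}.

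\section{A trace identity}\label{s:trace}

Throughout this section $\omega=\R^2$, the potential $A$ is smooth, $B_0=\frac12$, and
\begin{equation}\label{standing}
B=\tfrac12(1-w)\,,\qquad 0\le w\in C_0^\infty(\R^2)\,,\qquad\text{so that}\quad \alpha=\frac1{4\pi}\int w\dd x\,.
\end{equation}
We write $H=H_{\R^2}(A)$, $z=x_1+ix_2$, $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$. Scalar products are antilinear in the first argument, $\|\cdot\|_2$ is the Hilbert-Schmidt norm, and $t_\pm=\max(\pm t,0)$. We use the factorization of Aharonov and Casher \cite{AC79}: with
$$
D=-2i\bar\partial-(A_1+iA_2)\,,\qquad D^*=-2i\partial-(A_1-iA_2)\,,
$$
the operators
$$
\sa:=D^*D=H-B\,,\qquad \sfb:=DD^*=H+B
$$
are non-negative and self-adjoint on the domain of $H$. They satisfy
\begin{equation}\label{ab}
\sa+\sfb=2H\,,\qquad \sfb=\sa+1-w\,.
\end{equation}

\subsection{The product of the two resolvents}

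\begin{lemma}\label{l:local}
Let $E>0$ and $y\in\R^2$. The Green functions $\varphi_y=(\sa+E)^{-1}\delta_y$ and $\chi_y=(\sfb+E)^{-1}\delta_y$ satisfy
$$
\int_{\R^2}\overline{\varphi_y(x)}\,\chi_y(x)\dd x=\frac1{4\pi E}\,.
$$
\end{lemma}

\begin{proof}
After a translation and a gauge transformation we have $y=0$ and $A(0)=0$; we drop the index $y$. Put $\ell=-\frac1{2\pi}\eta\ln|z|$, where $\eta\in C_0^\infty(\R^2)$ equals one near the origin. Then $(\sa+E)\ell-\delta_0$ is a compactly supported function with at most a logarithmic singularity. Hence $\varphi-\ell$ belongs to the domain of $H$ and, by elliptic regularity, to $C^1$. The same is true of $\chi-\ell$. Consequently $\varphi$, $\chi$, $p:=D\varphi$ and $h:=D^*\chi$ are smooth away from the origin and square integrable outside the unit disc. As $z\to0$, we have $\varphi,\chi=\mathcal{O}(|\ln|z||)$ and
\begin{equation}\label{poles}
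p=\frac{i}{2\pi\bar z}+o(|z|^{-1})\,,\qquad h=\frac{i}{2\pi z}+o(|z|^{-1})\,.
\end{equation}
For $z\ne0$ we have $D^*p=-E\varphi$ and $Dh=-E\chi$. The product rule gives
\begin{align*}
\bar\partial(\bar ph)&=\tfrac i2\big(\bar p\,Dh-\overline{D^*p}\,h\big)=\tfrac{iE}2\big(\bar\varphi h-\bar p\chi\big)\,,\\
\partial(\bar\varphi\chi)&=\tfrac i2\big(\bar\varphi\,D^*\chi-\overline{D\varphi}\,\chi\big)=\tfrac i2\big(\bar\varphi h-\bar p\chi\big)\,,
\end{align*}
and therefore
$$
E\,\bar\varphi\chi=E\,\partial(z\bar\varphi\chi)-\bar\partial(z\bar ph)\,.
$$
We integrate this over $\varepsilon<|z|<R$. The outer boundary term is bounded by a multiple of $R\oint_{|z|=R}(|\varphi\chi|+|ph|)\dd s$. It tends to zero along a sequence $R\to\infty$, because the circle integral is an integrable function of $R\in(1,\infty)$. The inner boundary term equals
$$
\frac12\int_0^{2\pi}\big(z^2\bar ph-E|z|^2\bar\varphi\chi\big)\Big|_{z=\varepsilon e^{i\theta}}\dd\theta\,,
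$$
and by (\ref{poles}) it tends to $\frac1{4\pi}$ as $\varepsilon\to0$.
\end{proof}

\subsection{A sum rule for the flux}

By Iwatsuka's theorem \cite{Iw83}, a smooth planar field tending to $B_0\ne0$ at infinity leaves the essential spectrum equal to the set of Landau levels. Since $w$ is relatively compact, $\sa$ and $\sfb$ have countable spectra. Thus they have orthonormal bases of eigenfunctions,
$$
\sa u_j=s_ju_j\,,\qquad \sfb v_k=\mu_kv_k\,,\qquad s_j,\mu_k\ge0\,.
$$
Put $o_{jk}=(u_j,v_k)$, $w_j=(u_j,wu_j)\ge0$ and $w_{jk}=(u_j,wv_k)$. By (\ref{ab}),
\begin{equation}\label{wjk}
w_{jk}=(s_j+1-\mu_k)\,o_{jk}\,.
\end{equation}
We denote by $f[\cdot,\cdot]$ and $f[\cdot,\cdot,\cdot]$ the divided differences of a function $f$.

\begin{lemma}\label{l:sum}
Let $0<\beta\le1$ and $f(s)=(\beta-s)_+^2$. Then
\begin{equation}\label{sumrule}
\beta^2\alpha=\sum_jw_j\,f(s_j)+\sum_{j,k}|w_{jk}|^2\,f[s_j,s_j+1,\mu_k]\,.
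\end{equation}
\end{lemma}

\begin{proof}
Let $G_\sa=(\sa+E)^{-1}$ and $G_\sfb=(\sfb+E)^{-1}$. The operators $w^{1/2}G_\sa$ and $w^{1/2}G_\sfb$ have the square integrable kernels $w^{1/2}(y)\overline{\varphi_y(x)}$ and $w^{1/2}(y)\overline{\chi_y(x)}$. By Lemma~\ref{l:local} their Hilbert-Schmidt product equals $\alpha/E$. We evaluate it in the basis $(u_j)$, using the consequence $(s_j+1+E)G_\sfb u_j=u_j+G_\sfb wu_j$ of (\ref{ab}). This gives
\begin{equation}\label{resolvent}
\frac\alpha E=\sum_j\frac{1}{(s_j+E)(s_j+1+E)}\Big(w_j+\sum_k\frac{|w_{jk}|^2}{\mu_k+E}\Big)\,.
\end{equation}

Given a function $F$ on $[0,1]$, put $f_F(s)=F(\frac1{1+s})$ and
$$
\mathcal{L}(F)=-\sum_jw_j\,f_F[s_j,s_j+1]+\sum_{j,k}|w_{jk}|^2f_F[s_j,s_j+1,\mu_k]\,.
$$
With $\theta=\frac1{1+s}$, and similarly for the primed variables, we have
$$
f_F[s,s']=-\theta\theta'F[\theta,\theta']\,,\qquad
f_F[s,s',s'']=\theta\theta'\theta''\,\widetilde F[\theta,\theta',\theta'']\,,
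$$
where $\widetilde F(\theta)=\theta F(\theta)$. Hence the terms of $\mathcal{L}(F)$ are dominated by $\|F'\|_\infty+\|F''\|_\infty$ times the terms of (\ref{resolvent}) with $E=1$, which are non-negative and summable.

Formula (\ref{resolvent}) with $E=1-\kappa$, $|\kappa|<1$, says that
\begin{equation}\label{LF}
\mathcal{L}(F)=\alpha\big(F(1)-F(0)\big)
\end{equation}
for $F(\theta)=\theta/(1-\kappa\theta)$. The expansion of this function in powers of $\kappa$ converges in $C^2[0,1]$. Comparing coefficients, we obtain (\ref{LF}) for all monomials of positive degree, and it is trivial for constants.

Now take $F$ with $f_F=f$. It vanishes near $\theta=0$, belongs to $C^1$, and has a bounded, piecewise continuous second derivative. So it is a limit in $C^1[0,1]$ of polynomials with uniformly bounded second derivatives. Since $s_j\ne s_j+1$, every divided difference occurring in $\mathcal{L}$ is continuous with respect to the $C^1$ norm. Dominated convergence gives (\ref{LF}) for this $F$. It remains to note that $F(1)=\beta^2$ and $f(s_j+1)=0$.
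\end{proof}

We next put the sum rule into a variational form. For $0<\beta\le1$ let
$$
X=\beta-\sa\,,\qquad Y=\beta-\sfb\,,\qquad T=X_+\,,
$$
so that $0\le T\le\beta$ and $X-Y=1-w$.

\begin{lemma}\label{l:var}
Let $Z$ be a self-adjoint operator of finite rank with range in the domain of $H$, and suppose that $S=T+Z$ satisfies $0\le S\le1$. Then
\begin{equation}\label{var}
\beta^2\alpha\ge\|w^{1/2}S\|_2^2-\tr Z^2-2\tr(ZX_-Z)\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix $j,k$ and write $x=\beta-s_j$, $y=\beta-\mu_k$, $t=x_+$, $r=y_+$ and $d=|x|+|y|$. Quotients with $d=0$ are understood as zero. Checking the possible signs of $x$ and $y$ one finds
$$
q:=-f[s_j,\mu_k]=\frac{(t+r)^2}{d}\,,\qquad (y-x)\,q=r^2-t^2\,.
$$
By (\ref{wjk}), the $(j,k)$ term in (\ref{sumrule}) equals $|o_{jk}|^2(1+y-x)(q-t^2)$. If $t>0$, then $y-x=2r-d$. Hence, for either sign of $x$,
$$
n:=t+r-td=t(1+y-x)+(1-2t)r\,,
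$$
and
\begin{align*}
(1+y-x)(q-t^2)&=q+r^2-t^2-t^2(1+2r-d)\\
&=r^2+2t(1-t)r+\frac{n^2}{d}\,.
\end{align*}
All three terms in the last line are non-negative. Moreover, $n\,o_{jk}=(u_j,Mv_k)$ for the bounded operator $M=Tw+(1-2T)Y_+$. We drop the term $r^2$ and use
$$
\frac{|(u_j,Mv_k)|^2}{d}\ge2\re\,\overline{(u_j,Zv_k)}\,(u_j,Mv_k)-d\,|(u_j,Zv_k)|^2\,.
$$
Summing over $j$ and $k$, we get from (\ref{sumrule})
\begin{align*}
\beta^2\alpha\ge{}&\|w^{1/2}T\|_2^2+2\tr\big(Y_+^{1/2}(T-T^2)Y_+^{1/2}\big)\\
&+2\re\tr(ZM)-\tr\big(Z(|X|+|Y|)Z\big)\,,
\end{align*}
where all the terms are finite. Now we insert $|X|+|Y|=1-w+2X_-+2Y_+$. The terms containing $w$ add up to
$$
\|w^{1/2}T\|_2^2+2\re\tr(ZTw)+\|w^{1/2}Z\|_2^2=\|w^{1/2}S\|_2^2\,.
$$
Since $S-S^2=T-T^2+Z-ZT-TZ-Z^2$, the terms containing $Y_+$ add up to
$$
2\tr\big(Y_+^{1/2}(S-S^2)Y_+^{1/2}\big)\ge0\,.
$$
The remaining ones are $-\tr Z^2-2\tr(ZX_-Z)$.
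\end{proof}

\section{Berezin-Li-Yau inequality with a variable magnetic field}\label{s:BLY}

In this section $\omega\subseteq\R^2$ is a simply connected domain, possibly the whole plane, $A\in L^2_{\mathrm{loc}}(\omega;\R^2)$, and $B_0>0$. We suppose that
\begin{enumerate}[(i)]
\item $g:=B_0-\operatorname{rot}A\ge0$ in the sense of distributions, so that $g$ is a measure;
\item $\alpha:=\frac1{2\pi}\int_\omega g<\infty$.
\end{enumerate}
By domain monotonicity, the results below apply also to any open subset of $\omega$, with the same $\alpha$.

\subsection{Li-Yau estimate}

\begin{theorem}\label{t:LY}
Under the assumptions (i) and (ii), the spectrum of $H_\omega(A)$ below $B_0$ is discrete, and for every $N\in\mathbb{N}$
\begin{equation}\label{LY}
\sum_{j\le N}\lambda_j\ge\frac{B_0N^2}{N+\alpha}\,.
\end{equation}
\end{theorem}

\begin{proof}
By the variational principle it suffices to prove that
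\begin{equation}\label{ons}
\sum_{j\le N}\|(i\nabla+A)\phi_j\|^2\ge\frac{B_0N^2}{N+\alpha}
\end{equation}
for orthonormal $\phi_1,\dots,\phi_N\in C_0^\infty(\omega)$. Discreteness then follows, since $\lambda_N\ge B_0N/(N+\alpha)\to B_0$. Scaling does not change $\alpha$, so we may take $B_0=\frac12$.

\smallskip
\noindent\emph{Step 1: smooth fields.} Assume that $\omega=\R^2$, $A$ is smooth and (\ref{standing}) holds. Let $P$ be the orthogonal projection onto the span of the $\phi_j$, and let $Q$ be the spectral projection of $X$ corresponding to $(0,\infty)$. We split $Q=Q_1+Q_2$, where $Q_2$ projects onto $\operatorname{ran}Q\cap\ker P$. The rank of $Q_1$ is at most $N$. Put
$$
T_2=Q_2TQ_2\,,\qquad K=T-T_2\,,\qquad Z=P-K\,,\qquad S=T+Z=P+T_2\,.
$$
Since $T=QTQ$, the operator $K=Q_1T+Q_2TQ_1$ has finite rank. Its range lies in $\operatorname{ran}Q$, hence in the domain of $H$. Furthermore, $PT_2=T_2P=0$ and $0\le T_2\le1$, so $0\le S\le1$ and $S^2\ge P$. Thus Lemma~\ref{l:var} applies, and
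$$
\|w^{1/2}S\|_2^2=\tr(w^{1/2}S^2w^{1/2})\ge\tr(Pw)\,.
$$
Using $X_-K=0$ and $PK=PT$ we also find
$$
\tr(ZX_-Z)=\tr(PX_-P)\,,\qquad \tr Z^2=N-2\tr(PX_+)+\tr K^2\,.
$$
As $2X-1+w=X+Y=2\beta-2H$, inequality (\ref{var}) gives
\begin{equation}\label{almost}
\beta^2\alpha\ge2\beta N-2\tr(PHP)-\tr K^2\,.
\end{equation}
To estimate the last term, put $T_1=Q_1TQ_1$ and use $T^2\le\beta T$:
\begin{align*}
\tr K^2&=\|T_1\|_2^2+2\|Q_2TQ_1\|_2^2=2\tr(Q_1T^2Q_1)-\tr T_1^2\\
&\le\tr(2\beta T_1-T_1^2)\le\beta^2\operatorname{rank}Q_1\le\beta^2N\,.
\end{align*}
Hence $2\tr(PHP)\ge2\beta N-\beta^2(N+\alpha)$ for all $\beta\in(0,1]$. The choice $\beta=N/(N+\alpha)$ yields (\ref{ons}).

\smallskip
\noindent\emph{Step 2: the general case.} By the Riemann mapping theorem, there is a simply connected domain $U$ which contains the supports of the $\phi_j$ and has compact closure in $\omega$. Take $\eta\in C_0^\infty(\omega)$ with $0\le\eta\le1$ and $\eta=1$ on $U$. Let $A_\varepsilon$ and $g_\varepsilon$ be the convolutions of $A$ and $g$ with a non-negative mollifier; for small $\varepsilon$ they are defined near the support of $\eta$.

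The field $B_0-\eta g_\varepsilon$ on $\R^2$ is of the form (\ref{standing}), with missing flux at most $\alpha$. On $U$ it coincides with $\operatorname{rot}A_\varepsilon$. Since $U$ is simply connected, any smooth vector potential of this field is gauge equivalent there to $A_\varepsilon$. Step~1, applied to the gauge transformed functions $\phi_j$, gives (\ref{ons}) with $A_\varepsilon$ in place of $A$. Finally, $A_\varepsilon\to A$ in $L^2(U)$ as $\varepsilon\to0$.
\end{proof}

\subsection{Berezin and Lieb-Thirring-type inequalities}

As usual, the moment of order zero means the number of eigenvalues below $\Lambda$.

\begin{theorem}\label{t:Ber}
Assume (i) and (ii), and let $0<\Lambda<B_0$ and $0\le\gamma\le1$. Then
\begin{equation}\label{Ber}
\tr\big(\Lambda-H_\omega(A)\big)_+^\gamma\le\alpha\sup_{0<b<\Lambda}\frac{b\,(\Lambda-b)^\gamma}{B_0-b}\,.
\end{equation}
In particular, there are at most $\alpha\Lambda/(B_0-\Lambda)$ eigenvalues below $\Lambda$, and
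\begin{equation}\label{Ber1}
\tr\big(\Lambda-H_\omega(A)\big)_+\le\alpha\,\big(\sqrt{B_0}-\sqrt{B_0-\Lambda}\,\big)^2\,.
\end{equation}
\end{theorem}

\begin{proof}
Let $N$ be the number of eigenvalues below $\Lambda$; we may suppose that $N\ge1$. By (\ref{LY}) their mean is at least $b:=B_0N/(N+\alpha)$. Thus $b<\Lambda$ and $N=\alpha b/(B_0-b)$. By concavity, the left-hand side of (\ref{Ber}) is at most $N(\Lambda-b)^\gamma$. For $\gamma=1$ the supremum is attained when $(B_0-b)^2=B_0(B_0-\Lambda)$, which gives (\ref{Ber1}).
\end{proof}

\begin{theorem}\label{t:LT}
Assume (i) and (ii). Then for every $\gamma\ge1$
\begin{equation}\label{LT}
\tr\big(H_\omega(A)-B_0\big)_-^\gamma\le\frac{(B_0\alpha)^\gamma}{(1+\alpha)^{\gamma-1}}\,.
\end{equation}
If $g$ is a bounded function, then also
\begin{equation}\label{LTinf}
\tr\big(H_\omega(A)-B_0\big)_-^\gamma\le\frac{B_0}{2\pi}\,\|g\|_\infty^{\gamma-1}\int_\omega g\dd x\,.
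\end{equation}
\end{theorem}

\begin{proof}
By (\ref{LY}) we have $\sum_{j\le N}(B_0-\lambda_j)\le B_0N\alpha/(N+\alpha)\le B_0\alpha$ for all $N$, which settles the case $\gamma=1$. For $\gamma>1$ we bound the additional factor $(B_0-\lambda_j)_+^{\gamma-1}$ by $(B_0-\lambda_1)_+^{\gamma-1}$. Inequality (\ref{LY}) with $N=1$ gives $B_0-\lambda_1\le B_0\alpha/(1+\alpha)$. The form inequality $H_\omega(A)\ge B$, which follows from $D^*D\ge0$ by mollification, gives $B_0-\lambda_1\le\|g\|_\infty$.
\end{proof}

\subsection{Comparison to earlier results}\label{s:comp}

Numbered statements of \cite{BEKW16} refer to the version of January 2015.

\smallskip
\noindent\emph{Holes in the plane.} For radial $g$ with $0\le g\le B_0$ and $\alpha\le1$, Theorem~6.1 of \cite{BEKW16} bounds the left-hand side of (\ref{LT}) by $2^\gamma\sum_{k\ge0}\Lambda_k^\gamma$, where
$$
\Lambda_k=\frac{B_0}{k!}\int_0^\infty m(s)\Big(1-\frac{k+m(s)/2}{s}\Big)_+s^ke^{-s}\dd s
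$$
and $2\pi m(s)$ is the flux of $g$ through the disc $\frac12B_0|x|^2<s$. By the central limit theorem $\Lambda_k\sim B_0\alpha(2\pi k)^{-1/2}$, so for $g\ne0$ this bound is finite only if $\gamma>2$. Theorem~\ref{t:LT} requires neither symmetry nor the two smallness conditions, and it holds for all $\gamma\ge1$ with the best constant. For $\gamma>2$ the two bounds depend on different features of $g$, and we do not claim that ours is the smaller one for every radial profile. Compared with (\ref{ES}), inequality (\ref{LTinf}) with $\gamma=1$ has the sharp constant, no quadratic term, and $B_0$ in place of $\|B\|_\infty$.

\smallskip
\noindent\emph{Domains of finite area.} Let $|\omega|<\infty$, let $B$ be bounded, and put $\Phi=\frac1{2\pi}\int_\omega B\dd x$. Then (\ref{LY}) reads
$$
\sum_{j\le N}\lambda_j\ge\frac{2\pi N^2}{|\omega|-2\pi(\Phi-N)/B_0}\qquad\text{for any positive}\;\; B_0\ge\sup B\,.
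$$
For $N<\Phi$ this is stronger than the field-independent estimate in (\ref{BLY}), which corresponds to the limit $B_0\to\infty$.

If $B$ is constant and $B<\Lambda<2B$, the choice $B_0=B^2/(2B-\Lambda)$ in (\ref{Ber1}) reproduces the optimal bound $\frac{|\omega|}{2\pi}B(\Lambda-B)$ of \cite{ELV00}. In this range the right-hand side of \cite[Thm.~3.2]{BEKW16} is smaller by the factor $\Lambda/(2B)$, so that statement cannot hold there for large discs, see Sec.~\ref{s:wide}. For constant fields and $\Lambda>2B$ we do not improve on \cite{ELV00}.

\section{Examples: radial holes}\label{s:examples}

For $b>0$ let $\psi_k^b$, $k=0,1,\dots$, be the function $z^ke^{-b|z|^2/4}$ normalized in $L^2(\R^2)$. In the gauge $A^b=\frac b2(-x_2,x_1)$ these functions are annihilated by $D$, and $\sum_k|\psi_k^b|^2=\frac b{2\pi}$. For a radial field in the circular gauge, functions with different angular momenta $k$ are orthogonal both in $L^2$ and with respect to the quadratic form.

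\subsection{A wide hole}\label{s:wide}

Fix $b\in(0,B_0)$. Let $B=b$ for $|x|<R$ and $B=B_0$ elsewhere, so that $\alpha=\frac12(B_0-b)R^2$. With $\eta=\min\{1,(R-|x|)_+\}$ we have
$$
\|(i\nabla+A)\eta\psi_k^b\|^2=b\,\|\eta\psi_k^b\|^2+\|\psi_k^b\nabla\eta\|^2\,.
$$
With respect to the density $|\psi_k^b|^2$, the variable $\frac12b|x|^2$ has both mean and variance equal to $k+1$. Let $N$ be the integer part of $\frac12bR^2-R^{3/2}$. By Chebyshev's inequality, the mass of $|\psi_k^b|^2$ in $|x|>R-1$ is $\mathcal{O}(R^{-1})$, uniformly in $k<N$. Hence, as $R\to\infty$,
$$
\lambda_N\le b+\mathcal{O}(R^{-1})\,,\qquad\frac N\alpha\to\frac b{B_0-b}\,,\qquad\frac{B_0N}{N+\alpha}\to b\,.
$$
The trial functions vanish outside the disc $|x|<R$, so the same is true for the Dirichlet problem in that disc.

It follows that the ratio of the two sides of (\ref{LY}) tends to one, and every limiting value of $\alpha/N$ in $(0,\infty)$ occurs. Likewise, the constant in (\ref{Ber}) is optimal for every $\Lambda\in(0,B_0)$ and $\gamma\in[0,1]$. Letting subsequently $b\to B_0$, we see that the constant in (\ref{LTinf}) is optimal for every $\gamma\ge1$.

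\subsection{A shallow hole}\label{s:shallow}

Let $g_0\in C_0^\infty(\R^2)$ be radial and non-negative with $\int g_0\dd x=2\pi$. The vector field
$$
\xi(x)=\frac{(-x_2,x_1)}{|x|^2}\int_0^{|x|}g_0(r)\,r\dd r
$$
is bounded and $\operatorname{rot}\xi=g_0$. The potential $A=A^{B_0}-\alpha\xi$ describes a hole with flux $\alpha$. Writing $\psi_k=\psi_k^{B_0}$ and using $H=D^*D+B$, we get
\begin{equation}\label{weak}
\|(i\nabla+A)\psi_k\|^2=B_0-\alpha c_k+\alpha^2\|\xi\psi_k\|^2\,,\qquad c_k:=(\psi_k,g_0\psi_k)\,.
\end{equation}
Therefore, for any $\gamma>0$,
$$
\liminf_{\alpha\to0}\,\alpha^{-\gamma}\tr\big(H_{\R^2}(A)-B_0\big)_-^\gamma\ge\sum_kc_k^\gamma\,,\qquad\text{while}\quad\sum_kc_k=B_0\,.
$$
If $g_0$ concentrates at the origin, then $c_0\to B_0$. Thus the constant in (\ref{LT}) is optimal for every $\gamma\ge1$, even among radial fields with $0\le B\le B_0$ and $\alpha\le1$. For $\gamma<1$ we have $\sum_kc_k^\gamma\ge B_0\|g_0\|_\infty^{\gamma-1}$, which is arbitrarily large if $g_0$ is spread out. Hence (\ref{LT}) fails for $\gamma<1$, whatever constant is inserted.

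\section{Application to the three-dimensional case}\label{s:3D}

Denote by $L_\sigma$ the best constant in the inequality
\begin{equation}\label{opLT}
\tr\Big(-\frac{\mathrm{d}^2}{\mathrm{d}t^2}\otimes I-W\Big)_-^\sigma\le L_\sigma\int_\R\tr W(t)^{\sigma+1/2}\dd t
\end{equation}
for measurable families $W(t)$ of non-negative operators in a separable Hilbert space, and by $L_\sigma^{\mathrm{sc}}\le L_\sigma$ the best constant for scalar $W$. Put $L^{\mathrm{cl}}_\sigma=\Gamma(\sigma+1)/(2\sqrt\pi\,\Gamma(\sigma+\frac32))$. It is known that $L_\sigma\le2L_\sigma^{\mathrm{cl}}$ for all $\sigma\ge\frac12$ \cite{HLW00}, and that
$$
L_{1/2}=\frac12\,,\qquad L_1=\frac4{3\sqrt3\,\pi}\,,\qquad L_\sigma=L_\sigma^{\mathrm{cl}}\quad\text{for}\;\;\sigma\ge\frac32\,,
$$
see \cite{HLT98, HLW00}, \cite{RS26} and \cite{LW00}, respectively. In these three cases $L_\sigma=L_\sigma^{\mathrm{sc}}$. According to the preprint \cite{OA26}, the matrix and scalar constants agree for all $\frac12<\sigma<\frac32$ as well; our proofs do not use this.

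Let $\Omega\subseteq\R^3$ be an open set whose non-empty sections $\omega(x_3)$ are simply connected domains; $\Omega=\R^3$ is allowed. Let $A\in L^2_{\mathrm{loc}}(\Omega;\R^3)$ be given in a gauge with $A_3=0$, and let $\mathcal{H}_\Omega(A)$ be the magnetic Dirichlet Laplacian. Only the field component $B_3=\partial_1A_2-\partial_2A_1$ enters the estimate.

\begin{theorem}\label{t:3D}
Suppose that $B_3(\cdot,x_3)\le B_0$ for almost every $x_3$, and put
$$
\alpha(x_3)=\frac1{2\pi}\int_{\omega(x_3)}\big(B_0-B_3(\cdot,x_3)\big)\,.
$$
Then for every $\sigma\ge\frac12$
\begin{equation}\label{3D}
\tr\big(\mathcal{H}_\Omega(A)-B_0\big)_-^\sigma\le L_\sigma\,B_0^{\sigma+1/2}\int_\R\frac{\alpha(x_3)^{\sigma+1/2}}{(1+\alpha(x_3))^{\sigma-1/2}}\dd x_3\,,
\end{equation}
provided $\alpha(x_3)$ is finite almost everywhere. For $\Omega=\R^3$ the constant cannot be replaced by one smaller than $L_\sigma^{\mathrm{sc}}$. In particular, it is optimal for $\sigma=\frac12$, $\sigma=1$ and $\sigma\ge\frac32$, and no such inequality holds for $\sigma<\frac12$.
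\end{theorem}

\begin{proof}
We follow the reduction of \cite[Sec.~3.2]{LW00}. Let $W(x_3)$ be the negative part of $H_{\omega(x_3)}(A_1,A_2)-B_0$, extended by zero to $L^2(\R^2)$. For $u\in C_0^\infty(\Omega)$ we have
$$
\|(i\nabla+A)u\|^2-B_0\|u\|^2\ge\|\partial_3u\|^2-\int_\R\big(u(\cdot,x_3),W(x_3)u(\cdot,x_3)\big)\dd x_3\,.
$$
The variational principle, (\ref{opLT}), and (\ref{LT}) with $\gamma=\sigma+\frac12\ge1$ now give (\ref{3D}).

To prove the statement about the constant, take $0\le V\in C_0^\infty(\R)$. In the notation of Sec.~\ref{s:shallow} put
$$
\alpha(x_3)=B_0^{-1}\varepsilon^2V(\varepsilon x_3)\,,\qquad A=\big(A^{B_0}-\alpha(x_3)\xi,\,0\big)\,.
$$
By (\ref{weak}), on functions $\psi_0(x_1,x_2)\phi(x_3)$ the form of $\mathcal{H}_{\R^3}(A)-B_0$ coincides with the form of
$$
-\frac{\mathrm{d}^2}{\mathrm{d}x_3^2}-c_0\,\alpha(x_3)+\|\xi\psi_0\|^2\alpha(x_3)^2\,.
$$
Fix $c<c_0/B_0$. After the substitution $t=\varepsilon x_3$ we see that for small $\varepsilon$ the left-hand side of (\ref{3D}) is at least $\varepsilon^{2\sigma}\tr(-\mathrm{d}^2/\mathrm{d}t^2-cV)_-^\sigma$. The right-hand side without the factor $L_\sigma$ is asymptotic to $\varepsilon^{2\sigma}\int V^{\sigma+1/2}\dd t$. Since $c$ can be made arbitrarily close to one and $V$ is arbitrary, any admissible constant is at least $L_\sigma^{\mathrm{sc}}$. The latter is infinite for $\sigma<\frac12$, as weakly coupled potentials show.
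\end{proof}

At the critical exponent the estimate takes the form
$$
\tr\big(\mathcal{H}_\Omega(A)-B_0\big)_-^{1/2}\le\frac{B_0}{4\pi}\int_\Omega(B_0-B_3)\dd x\,.
$$
Theorems 7.3, 7.5 and 7.6 of \cite{BEKW16} deal with $\sigma>\frac32$ and with radial holes satisfying $\alpha(x_3)\le1$ whose profile has a power-like decay, a Gaussian decay, or a compact support. In each of them the right-hand side is at least $2^{\sigma+1/2}L_\sigma^{\mathrm{cl}}\int(B_0\alpha(x_3))^{\sigma+1/2}\dd x_3$. Theorem~\ref{t:3D} thus improves all three by a factor of at least $2^{\sigma+1/2}$, and it needs no condition on the shape or the size of the hole.

\begin{remark}\label{r:open}
{\rm It is natural to expect that (\ref{LY}) holds for every open set and every field, with $\alpha=\frac1{2\pi}\int_\omega(B_0-B)_+$. Applied at all levels below $B_0$, this would allow one to replace $\|g\|_\infty^{\gamma-1}\int g$ in (\ref{LTinf}) by $\int g_+^\gamma$. We have neither a proof nor a counterexample. The sign of $w$ enters our argument in an essential way through the bound $\tr(SwS)\ge\tr(Pw)$ in Step~1 of the proof of Theorem~\ref{t:LY}.}
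\end{remark}

\begin{thebibliography}{99}

\bibitem{AC79} Y.~Aharonov, A.~Casher: Ground state of a spin-1/2 charged particle in a two-dimensional magnetic field, \emph{Phys. Rev. A} \textbf{19} (1979), 2461--2462.

\bibitem{BEKW16} D.~Barseghyan, P.~Exner, H.~Kova\v{r}\'{\i}k, T.~Weidl: Semiclassical bounds in magnetic bottles, \emph{Rev. Math. Phys.} \textbf{28} (2016), 1650002; arXiv:1501.02950.

\bibitem{BT16} D.~Barseghyan, F.~Truc: Magnetic Dirichlet Laplacian with radially symmetric magnetic field, arXiv:1608.04555.

\bibitem{Be72} F.A.~Berezin: Covariant and contravariant symbols of operators, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{36} (1972), 1134--1167.

\bibitem{BS73} C.A.~Berger, B.I.~Shaw: Selfcommutators of multicyclic hyponormal operators are always trace class, \emph{Bull. Amer. Math. Soc.} \textbf{79} (1973), 1193--1199.

\bibitem{ELV00} L.~Erd\H{o}s, M.~Loss, V.~Vougalter: Diamagnetic behavior of sums of Dirichlet eigenvalues, \emph{Ann. Inst. Fourier} \textbf{50} (2000), 891--907.

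\bibitem{ES97} L.~Erd\H{o}s, J.P.~Solovej: Semiclassical eigenvalue estimates for the Pauli operator with strong non-homogeneous magnetic fields, II, \emph{Commun. Math. Phys.} \textbf{188} (1997), 599--656.

\bibitem{FK24} R.L.~Frank, H.~Kova\v{r}\'{\i}k: Lieb-Thirring inequality for the 2D Pauli operator, arXiv:2404.09926.

\bibitem{FLP25} R.L.~Frank, S.~Larson, P.~Pfeiffer: Improved semiclassical eigenvalue estimates for the Laplacian and the Landau Hamiltonian, \emph{J. Spectr. Theory} (2025), doi:10.4171/JST/589.

\bibitem{FLW09} R.L.~Frank, M.~Loss, T.~Weidl: P\'olya's conjecture in the presence of a constant magnetic field, \emph{J. Eur. Math. Soc.} \textbf{11} (2009), 1365--1383.

\bibitem{HLW00} D.~Hundertmark, A.~Laptev, T.~Weidl: New bounds on the Lieb-Thirring constants, \emph{Invent. Math.} \textbf{140} (2000), 693--704.

\bibitem{HLT98} D.~Hundertmark, E.H.~Lieb, L.E.~Thomas: A sharp bound for an eigenvalue moment of the one-dimensional Schr\"odinger operator, \emph{Adv. Theor. Math. Phys.} \textbf{2} (1998), 719--731.

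\bibitem{Iw83} A.~Iwatsuka: The essential spectrum of two-dimensional Schr\"odinger operators with perturbed constant magnetic fields, \emph{J. Math. Kyoto Univ.} \textbf{23} (1983), 475--480.

\bibitem{KW15} H.~Kova\v{r}\'{\i}k, T.~Weidl: Improved Berezin-Li-Yau inequalities with magnetic field, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{145} (2015), 145--160.

\bibitem{LW00} A.~Laptev, T.~Weidl: Sharp Lieb-Thirring inequalities in high dimensions, \emph{Acta Math.} \textbf{184} (2000), 87--111.

\bibitem{LY83} P.~Li, S.-T.~Yau: On the Schr\"odinger equation and the eigenvalue problem, \emph{Commun. Math. Phys.} \textbf{88} (1983), 309--318.

\bibitem{OA26} OpenAI: Sharp one-dimensional Lieb-Thirring inequalities for matrix potentials, preprint (2026), github.com/openai/math.

\bibitem{RS26} L.~Read, M.R.~Schulz: The sharp one-dimensional Lieb-Thirring inequality for the sum of eigenvalues, arXiv:2609.10478.

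\bibitem{RT08} G.~Rozenblum, G.~Tashchiyan: On the spectral properties of the perturbed Landau Hamiltonian, \emph{Comm. Partial Differential Equations} \textbf{33} (2008), 1048--1081.

\bibitem{Sp26} R.~Speciel: Planar Dirichlet eigenvalue bounds from a trace identity, arXiv:2610.05636.

\end{thebibliography}

\end{document}
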